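\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\makeatletter
\def\@thefnmark{\null}
\def\footnotetexta{\@footnotetext}
\makeatother

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}{}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\title{Isometries of the Apollonian Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\footnotetexta{{\bf Keywords:} Apollonian metric;
Isometry; M\"obius transformation; Diameter seminorm; Paratingent cone.}
\footnotetexta{{\bf MSC(2020):} 30F45; 30C65; 51B10; 46B04.}
\noindent
We determine the isometries of the Apollonian metric on open subsets of
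$\Rb^n$. Beardon asked in 1998 whether they are all M\"obius
transformations. This was known in the plane and, in higher dimensions,
for sets with regular boundary. We prove that it is true in every
dimension, with no regularity or connectedness assumption. The proof
treats the metric as a pull-back of the diameter seminorm on a space of
continuous functions. We finish by describing the isometries in the cases
where the Apollonian distance is only a pseudometric.
\end{abstract}

\section{Introduction}

Let $D$ be an open subset of $\Rb^n=\R^n\cup\{\infty\}$, where $n\ge2$.
The \emph{Apollonian distance} between points $x,y$ of $D$ is
\begin{equation}\label{e:def}
\alpha_D(x,y)=\max_{a,b\in\partial D}
\log\frac{|x-a|\,|y-b|}{|y-a|\,|x-b|}\,.
\end{equation}
It goes back to Barbilian \cite{Barbilian} and was rediscovered by Beardon
\cite{Beardon}. It is invariant under M\"obius transformations, it is the
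hyperbolic metric when $D$ is a ball, and it is a metric whenever the
complement of $D$ does not lie in a hypersphere.

Beardon \cite{Beardon} asked whether the M\"obius transformations are the
only isometries. Gehring and Hag \cite{GH} answered this for isometries
defined on a disc. H\"ast\"o and Ibragimov settled the planar case in
\cite{HI1}, and in \cite{HI2} they obtained a positive answer in higher
dimensions under regularity assumptions on the boundary. To our knowledge,
the question has remained open for general domains when $n\ge3$.

In this paper we answer it in full. We prove that, whenever $\alpha_D$ is
a metric, every isometry of $D$ onto an open subset of $\Rb^n$ is the
restriction of a M\"obius transformation (Theorem~\ref{t:main}). The set
$D$ need not be connected and its boundary is arbitrary.

Our approach comes from the geometry of $C(K)$. The \emph{diameter
seminorm} on this space is $\rho(h)=\max h-\min h$. Cabello S\'anchez
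\cite{Cabello} showed that the extreme points of the dual unit ball are
the differences $\delta_a-\delta_b$ of point masses. Boyd, Ryan and
Snigireva \cite{BRS} met the norm $\max\{\|h\|_\infty,\rho(h)\}$ in their
work on orthogonally additive polynomials. They proved a Banach--Stone
theorem for it by following these functionals through an isometry, and they
showed that the norm is differentiable precisely where the functional
attaining it is unique. The Apollonian distance is the pull-back of $\rho$
under the map
$$
D\to C(\partial D),\qquad x\mapsto\log|x-\cdot\,|\,,
$$
and we use the same two devices. The image of this map is not a linear
space, so the results of \cite{BRS} cannot be applied directly, and we
prove the versions that we need.

The argument has three stages. First, an isometry agrees on the boundary
with a M\"obius transformation. This reduction is due to H\"ast\"o and
Ibragimov \cite{HI1,HI2}. We give a proof which also shows that certain
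limits of distance functions are preserved. Such limits have been used in
the same way by Walsh \cite{Walsh1,Walsh2} for Hilbert's metric, which is
another pull-back of $\rho$. In our setting they do not separate points,
and this is the main difficulty.

In the second stage we differentiate these limits with respect to the
boundary point, at places where the extremal functional is unique. This
shows that, near a suitable boundary point, the isometry moves points
almost at right angles to all short chords of the boundary. From this we
deduce that it fixes a small ball. The paratingent cone of Bouligand takes
the place of a tangent plane, and this is why no regularity is required.
In the third stage we use the functionals $\delta_a-\delta_b$ again, to
show that the set of fixed points spreads over the whole component.

The last section deals with boundaries that lie in a sphere. There
$\alpha_D$ may vanish at pairs of distinct points, and we show that this is
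the only source of other isometries.

\subsection*{Preliminaries}

Affine subspaces, together with $\infty$, are counted as spheres, and
half-spaces are counted as balls. A \emph{hypersphere} is a sphere of
dimension $n-1$. All the open sets $D$, $D'$ that we consider have at least
three boundary points. We write $E=\partial D$. The right-hand side of
(\ref{e:def}) makes sense for all $x,y\notin E$, and we denote it by
$\alpha_E(x,y)$, or simply by $\alpha(x,y)$. It has the same value for the
Euclidean distance, with the usual convention at $\infty$, and for the
chordal distance.

If $\infty\notin E$ and $x\in\R^n\setminus E$, we define $\ell_x\in C(E)$
by $\ell_x(a)=\log|x-a|$. Then
\begin{equation}\label{e:rho}
\alpha(x,y)=\rho(\ell_x-\ell_y)
=\max_{a,b\in E}\,(\delta_a-\delta_b)(\ell_x-\ell_y)\,.
\end{equation}
Thus, for $x\ne y$, we have $\alpha(x,y)=0$ if and only if $E$ lies in a
hypersphere with respect to which $x$ and $y$ are symmetric. If $E$ lies in
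a hypersphere, then each of the two complementary balls is either contained
in $D$ or disjoint from it. It follows that $\alpha_D$ is a metric if and
only if either $E$ lies in no hypersphere or $D$ is a ball.

By an \emph{isometry} we mean a surjection $f\colon D\to D'$ between open
subsets of $\Rb^n$ such that $\alpha_{D'}(f(x),f(y))=\alpha_D(x,y)$ for all
$x,y\in D$. If $\alpha_D$ is a metric, then $f$ is a bijection and
$\alpha_{D'}$ is also a metric.

For $c\in\R^n$ we write $\iota_c(x)=(x-c)/|x-c|^2$. We have
\begin{equation}\label{e:inv}
|\iota_c(x)-\iota_c(y)|=\frac{|x-y|}{|x-c|\,|y-c|}\,.
\end{equation}

\section{Boundary values of an isometry}

In this section we identify $\Rb^n$ with the unit sphere of $\R^{n+1}$ and
use the chordal distance. Let $d(y)$ be the distance from $y$ to $E$. For
$y\notin E$, put
$$
\mu(x,y)=\max_{e\in E}\frac{|x-e|}{|y-e|}\,,
$$
so that $e^{\alpha(x,y)}=\mu(x,y)\mu(y,x)$. The triangle inequality gives
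$$
|x-y|-d(y)\le d(y)\,\mu(x,y)\le|x-y|+d(y)\,,
$$
where for the lower bound we take $e$ to be a point of $E$ nearest to $y$.
Hence, for $a,b\in E$,
\begin{equation}\label{e:lim1}
\lim_{x\to a,\;y\to b}d(x)\,d(y)\,e^{\alpha(x,y)}=|a-b|^2\,,
\end{equation}
and, for fixed $x\notin E$,
\begin{equation}\label{e:lim2}
\lim_{y\to a}d(y)\,e^{\alpha(x,y)}=\beta_a(x):=
\max_{b\in E}\frac{|x-a|\,|a-b|}{|x-b|}>0\,.
\end{equation}
If we apply a M\"obius transformation, or pass to the Euclidean distance,
then $\beta_a$ is multiplied by a factor that depends only on $a$. The
relation $\beta_a(x)=\beta_a(x')$ is therefore independent of these
choices.

By (\ref{e:lim2}), the function $y\mapsto d(y)e^{\alpha(x,y)}$ extends to a
positive continuous function on $\overline D$, and so it lies between two
positive constants. In particular, closed $\alpha_D$-balls are compact
subsets of $D$. Since $\alpha_D$ is continuous, it induces the usual
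topology whenever it is a metric. In that case every isometry is a
homeomorphism.

\begin{definition}
An isometry $f\colon D\to D'$ is \emph{normalised} if
$\partial D'=\partial D$ and, for every $a\in\partial D$,
\begin{itemize}
\item[(a)] $f(x)\to a$ as $x\to a$ in $D$;
\item[(b)] $\beta_a(f(x))=\beta_a(x)$ for all $x\in D$.
\end{itemize}
\end{definition}

\begin{proposition}\label{p:boundary}
For every isometry $f\colon D\to D'$ there is a M\"obius transformation $g$
such that $g^{-1}\circ f$ is normalised.
\end{proposition}

\begin{proof}
Let $E'=\partial D'$ and let $d'$ be the distance to $E'$. By the remark
above, applied to $D$ and to $D'$, the ratio $d'(f(y))/d(y)$ lies between
two positive constants. So for each $a\in E$ we can choose a sequence
$y_j\to a$ in $D$ such that $f(y_j)$ tends to a point $\varphi(a)\in E'$
and $d'(f(y_j))/d(y_j)$ tends to a number $\kappa(a)>0$. By (\ref{e:lim1}),
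\begin{equation}\label{e:kappa}
|\varphi(a)-\varphi(b)|^2=\kappa(a)\,\kappa(b)\,|a-b|^2
\qquad(a,b\in E)\,.
\end{equation}
The same calculation, for two sequences tending to the same point $a$,
shows that $f(y)\to\varphi(a)$ as $y\to a$. The map $\varphi$ is onto $E'$,
because $f$ is onto $D'$ and $d'(f(y))\to0$ implies $d(y)\to0$.

Give $\R\times\R^{n+1}$ the Lorentz form
$[(s,v),(t,w)]=st-\ip{v}{w}$ and put $\hat a=(1,a)$. Then
$[\hat a,\hat b]=|a-b|^2/2$. By (\ref{e:kappa}), the assignment
$\hat a\mapsto\widehat{\varphi(a)}/\kappa(a)$ preserves the form. The span
of each of these two families contains two independent null vectors, so the
form is nondegenerate on it. Hence the assignment extends to a linear
isometry between the spans and then, by Witt's theorem, to a Lorentz
transformation. This induces a M\"obius transformation $g$ that agrees with
$\varphi$ on $E$.

Now replace $f$ by $g^{-1}\circ f$ and repeat the first paragraph. This
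time $\varphi$ is the identity, which is (a), and $\kappa(a)\kappa(b)=1$
for $a\neq b$. As $E$ has at least three points, $\kappa=1$. Finally, by
(\ref{e:lim2}),
$$
\beta_a(f(x))=\lim_j d(f(y_j))\,e^{\alpha(f(x),f(y_j))}
=\kappa(a)\,\beta_a(x)=\beta_a(x)\,. \qedhere
$$
\end{proof}

We have to show that a normalised isometry is the identity. The following
example shows that condition (b) cannot simply be applied one point at a
time.

\begin{example}
In the complex plane, let $E=\{\pm1,\pm\frac32i\}$. This set does not lie
on a circle. With the Euclidean distance,
$\beta_c(0)=|c|\max_b|c-b|/|b|$ and $\beta_c(\infty)=\max_b|c-b|$. Both
are equal to $2$ when $c=\pm1$ and to $3$ when $c=\pm\frac32i$. So the
functions $\beta_c$ do not distinguish $0$ from $\infty$.
\end{example}

\section{Poles and paratingent directions}\label{s:poles}

Throughout this section, $f\colon D\to D'$ is a normalised isometry and $E$
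lies in no hypersphere. We choose coordinates so that $\infty\notin E$, and
from now on we use the Euclidean distance. We write $x'$ for $f(x)$.

For $c\in E$ and $x\in\R^n\setminus E$ we have
$$
\beta_c(x)=\max_{b\in E}\,|c-b|\,e^{(\delta_c-\delta_b)(\ell_x)}\,.
$$
We call a point $b$ at which this maximum is attained a \emph{$c$-pole} of
$x$. By (\ref{e:inv}), this means that $\iota_c(b)$ is a point of the closed
set $\iota_c(E\setminus\{c\})$ nearest to $\iota_c(x)$. The points that
have a unique nearest point in a closed set form a $G_\delta$ set. This set
is dense, since it contains the open segment from any point to a nearest
point. Therefore the points with a unique $c$-pole form a dense $G_\delta$
subset of $\R^n\setminus E$.

We first locate the poles of a point that is close to the boundary.

\begin{lemma}\label{l:locate}
Let $a,c$ be distinct points of $E$ and let $b$ be a $c$-pole of $y$. Then
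$$
|b-a|^2\le2\ip{y-a}{b-a}+K\,|y-a|^2\,|b-a|\,,
$$
where $K=3\diam(E)/|c-a|^2$. In particular, $b\to a$ as $y\to a$.
\end{lemma}

\begin{proof}
We may take $a=0$. Since $0\in E$, we have $|c-b|/|y-b|\ge|c|/|y|$. Hence
$$
|y-b|^2\le|y|^2\,\frac{|c-b|^2}{|c|^2}\le|y|^2\bigl(1+K|b|\bigr)\,,
$$
and the result follows on expanding the left-hand side.
\end{proof}

For $c\in E$, let $\Pi(c)$ be the set of limits of the unit vectors
$(e_j-\tilde e_j)/|e_j-\tilde e_j|$, where $e_j\neq\tilde e_j$ are points
of $E$ and both sequences tend to $c$. These are the \emph{paratingent
directions} of $E$ at $c$. The set $\Pi(c)$ is empty if and only if $c$ is
isolated in $E$, and the graph of $\Pi$ is closed.

The next lemma plays the part of the differentiability results of
\cite{BRS}. Where the extremal functional $\delta_c-\delta_b$ is unique, we
may differentiate with respect to $c$.

\begin{lemma}\label{l:derivative}
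Let $c\in E$, and suppose that $x$ and $x'$ are finite and have unique
$c$-poles $b$ and $b'$. Put $U=\iota_c(x')-\iota_c(x)$ and
$S=\iota_c(b')-\iota_c(b)$. Then
$$
\ip{U}{S}\ge0\qquad\text{and}\qquad
\ip{U+S}{v}=0\quad\text{for every $v\in\Pi(c)$}\,.
$$
\end{lemma}

\begin{proof}
We have $|\iota_c(x)-\iota_c(b)|\le|\iota_c(x)-\iota_c(b')|$ and
$|\iota_c(x')-\iota_c(b')|\le|\iota_c(x')-\iota_c(b)|$. Squaring and adding
gives the first assertion.

Let $v\in\Pi(c)$ be given by sequences $e_j,\tilde e_j$. Choose an
$e_j$-pole $b_j$ and an $\tilde e_j$-pole $\tilde b_j$ of $x$. By
uniqueness, both tend to $b$, and $b\ne c$. For $p$ near $b$, let
$h_p(e)=\log|x-e|+\log|e-p|$. Then
$$
h_{\tilde b_j}(e_j)-h_{\tilde b_j}(\tilde e_j)
\le\log\beta_{e_j}(x)-\log\beta_{\tilde e_j}(x)
\le h_{b_j}(e_j)-h_{b_j}(\tilde e_j)\,.
$$
The gradient $\nabla h_p(e)$ is continuous in $(p,e)$ near $(b,c)$, and
$\nabla h_b(c)=-\iota_c(x)-\iota_c(b)$. Therefore
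$$
\lim_j\frac{\log\beta_{e_j}(x)-\log\beta_{\tilde e_j}(x)}{|e_j-\tilde e_j|}
=-\ip{\iota_c(x)+\iota_c(b)}{v}\,.
$$
The same holds for $x'$ and $b'$. As $f$ is normalised, the two limits are
equal.
\end{proof}

We can now show that, near a suitable boundary point, $f$ moves points
almost perpendicularly to the chords of $E$. The point is chosen by the
category argument used by Fort \cite{Fort} for semicontinuous set-valued
maps.

\begin{proposition}\label{p:normal}
Let $\Omega$ be a component of $D$. There are a point
$a_0\in\partial\Omega$ and an orthogonal projection $P$ of $\R^n$ such
that, for every $\eta>0$, the point $a_0$ has an open neighbourhood $N$ with
the following properties.
\begin{itemize}
\item[(a)] If $s$ is the difference of two points of $E\cap N$, then
$|s-Ps|\le\eta|s|$.
\item[(b)] If $a\in\partial\Omega\cap N$, then $|P(x'-x)|\le\eta|x'-x|$ for
all $x\in D$ sufficiently close to $a$.
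\end{itemize}
\end{proposition}

\begin{proof}
Note that $\partial\Omega\subset E$. If some point $a_0$ of
$\partial\Omega$ is isolated in $E$, we take $P=0$. So assume that there is
no such point. Then $\partial\Omega$ has no isolated points either, since a
connected punctured neighbourhood of such a point would lie in $\Omega$.

Step 1. The choice of $a_0$. Take a countable family of closed subsets $Z$
of the unit sphere such that every unit vector lies in members of
arbitrarily small diameter. Each set
$\{c\in\partial\Omega:\Pi(c)\cap Z\ne\varnothing\}$ is closed, so its
boundary relative to $\partial\Omega$ is nowhere dense. By Baire's theorem
there is a point $a_0\in\partial\Omega$ that lies in none of these
boundaries. Thus, if $v\in\Pi(a_0)$ and $\varepsilon>0$, then $\Pi(c)$
contains a vector within $\varepsilon$ of $v$ for every
$c\in\partial\Omega$ close to $a_0$.

Let $V$ be the span of $\Pi(a_0)$, let $P$ be the orthogonal projection
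onto $V$, and fix a basis $v_1,\dots,v_m\in\Pi(a_0)$ of $V$. In the rest of
the proof, $C$ denotes constants that depend only on this basis. Let
$\varepsilon>0$ be small. By the definition of $\Pi(a_0)$, we can choose $N$
so that (a) holds with $\varepsilon$ in place of $\eta$. We may also
suppose that, for $c\in\partial\Omega\cap N$, the set $\Pi(c)$ contains a
vector within $\varepsilon$ of each $v_i$.

Step 2. The proof of (b). Let $a\in\partial\Omega\cap N$ and choose a
second point $c\in\partial\Omega\cap N$. The derivative of $\iota_c$ at $a$
is $|a-c|^{-2}R$, where $R$ is the reflection in the hyperplane
$(a-c)^\perp$. By (a), the operator $R$ is within $C\varepsilon$ of the
reflection in a hyperplane $v^\perp$ with $v\in V$, and the latter commutes
with $P$.

Suppose first that $x$ and $x'$ have unique $c$-poles $b$ and $b'$, and put
$u=x'-x$ and $s=b'-b$. As $x\to a$, the points $x'$, $b$ and $b'$ also tend
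to $a$, by Lemma~\ref{l:locate}. So, for $x$ close to $a$, we have
$b,b'\in N$ and
$$
\bigl|\,|a-c|^2U-Ru\bigr|\le\varepsilon|u|\,,\qquad
\bigl|\,|a-c|^2S-Rs\bigr|\le\varepsilon|s|\,,
$$
in the notation of Lemma~\ref{l:derivative}. That lemma now gives
$$
\ip{u}{s}\ge-C\varepsilon|u||s|\,,\qquad
|\ip{R(u+s)}{v_i}|\le C\varepsilon(|u|+|s|)\quad(1\le i\le m)\,.
$$
The second inequality implies that $|PR(u+s)|\le C\varepsilon(|u|+|s|)$,
and hence that $|P(u+s)|\le C\varepsilon(|u|+|s|)$. Therefore
\begin{align*}
|Pu|^2+|Ps|^2&=|P(u+s)|^2-2\ip{u}{s}+2\ip{u}{s-Ps}\\
&\le C\varepsilon^2\bigl(|u|^2+|s|^2\bigr)+C\varepsilon|u||s|\,.
\end{align*}
We have $|Ps|^2\ge(1-\varepsilon^2)|s|^2$ and
$C\varepsilon|u||s|\le\frac14|s|^2+C^2\varepsilon^2|u|^2$. For small
$\varepsilon$ the terms in $|s|^2$ can thus be absorbed on the left, and we
obtain $|Pu|\le C\varepsilon|u|$.

Since $f$ is a homeomorphism, the points $x$ for which both $x$ and $x'$
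have unique $c$-poles are dense in $D$. By continuity, the estimate holds
for all $x\in D$ close to $a$. It remains to take $\varepsilon$ small in
comparison with $\eta$.
\end{proof}

\section{The isometries of $(D,\alpha_D)$}\label{s:main}

We keep the assumptions of Section~\ref{s:poles} for the next two
propositions. The first produces an open set of fixed points.

\begin{proposition}\label{p:ball}
Every component $\Omega$ of $D$ contains an open ball on which $f$ is the
identity.
\end{proposition}

\begin{proof}
Let $a_0$ and $P$ be as in Proposition~\ref{p:normal}. As $E$ lies in no
hypersphere, there are $c_0,\dots,c_n\in E\setminus\{a_0\}$ such that the
points $\iota_{a_0}(c_i)$ are affinely independent. Hence there is a
constant $C$ such that, for all $a$ close to $a_0$ and all $w\in\R^n$,
\begin{equation}\label{e:span}
|c_i-a|\ge\frac1C\,,\qquad
|w|\le C\max_{i,j}\ip{w}{\iota_a(c_i)-\iota_a(c_j)}\,.
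\end{equation}
From here on, $C$ and the constants in the $O$-terms depend only on $E$,
$a_0$ and the points $c_i$. Let $\eta>0$ be small in comparison with these
constants. Take $N$ as in Proposition~\ref{p:normal}, and so small that
(\ref{e:span}) holds for $a\in N$.

Choose a point of $\Omega$ so close to $a_0$ that a nearest point $a$ of
$E$ lies in $N$. Then $a\in\partial\Omega$. After a translation we may take
$a=0$. We write the chosen point as $r\nu$, with $|\nu|=1$, and we put
$c_i^*=c_i/|c_i|^2$. The open ball with centre $r\nu$ and radius $r$ lies
in $\Omega$, so
\begin{equation}\label{e:touch}
2r\ip{\nu}{e}\le|e|^2\qquad(e\in E)\,.
\end{equation}
We will show that, if $t>0$ is small enough, then $f$ fixes every $x$ with
$$
|x-t\nu|<t^2\,.
$$
Put $u=x'-x$, and let $b_i$ and $b_i'$ be $c_i$-poles of $x$ and $x'$
respectively. As $t\to0$, all of $u$, $b_i$ and $b_i'$ tend to $0$,
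uniformly in $x$. So we may assume that $t\le\min\{\eta,r/2\}$, that
$|u|\le\eta$, that the poles lie in $N$ and have norm at most $\eta$, and
that $|Pu|\le\eta|u|$. Since $\ip{u}{b}=\ip{Pu}{b}+\ip{u}{b-Pb}$, we then
have
\begin{equation}\label{e:perp}
|\ip{u}{b}|\le2\eta\,|u|\,|b|\qquad(b\in E\cap N)\,.
\end{equation}

Step 1. The size of the poles. By (\ref{e:touch}), we have
$2\ip{x}{b}\le\frac12|b|^2+2t^2|b|$ for every $b\in E$. We insert this in
Lemma~\ref{l:locate}, first with $y=x$ and then with $y=x+u$. In the second
case we also use (\ref{e:perp}) and $|x'|^2\le C(t^2+\eta|u|)$. The result
is
\begin{equation}\label{e:poles}
|b_i|\le Ct^2\,,\qquad |b_i'|\le C\bigl(t^2+\eta|u|\bigr)\,.
\end{equation}

Step 2. We show that $|u|\le Ct^2$. Let
$$
m_i(y)=\max_{b\in E}\log\frac{|c_i-b|}{|c_i|\,|y-b|}\,.
$$
The equation $\beta_{c_i}(x)=\beta_{c_i}(x')$ says that
\begin{equation}\label{e:m}
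m_i(x)-m_i(x')=\log\frac{|x'-c_i|}{|x-c_i|}
=-\ip{u}{c_i^*}+O(\eta|u|)\,.
\end{equation}
Using $b_i$ as a competitor in the definition of $m_j(x)$ gives
$m_j(x)\ge m_i(x)-C|b_i|$, and in the same way
$m_j(x')\ge m_i(x')-C|b_i'|$. These hold for all $i$ and $j$. So, by
(\ref{e:poles}) and (\ref{e:m}),
\begin{equation}\label{e:first}
|\ip{u}{c_i^*-c_j^*}|\le C\bigl(t^2+\eta|u|\bigr)\,.
\end{equation}
Now (\ref{e:span}) gives $|u|\le C(t^2+\eta|u|)$. As $\eta$ is small, we
obtain $|u|\le Ct^2$, and hence $|b_i'|\le Ct^2$.

Step 3. We show that $u=0$. For $e\in E$, let
$$
A(e)=|x'-e|^2-|x-e|^2=|x'|^2-|x|^2-2\ip{u}{e}\,,\qquad
\lambda(e)=\frac{A(e)}{|x-e|^2}\,.
$$
We have
$$
\frac{|x-c_i|\,|c_i-b_i|}{|x-b_i|}=\beta_{c_i}(x)=\beta_{c_i}(x')
\ge\frac{|x'-c_i|\,|c_i-b_i|}{|x'-b_i|}\,,
$$
which means that $\lambda(b_i)\ge\lambda(c_i)$. Interchanging $x$ and $x'$
gives $\lambda(b_i')\le\lambda(c_i)$. Also,
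$$
\lambda(c_i)=-2\ip{u}{c_i^*}+O(t|u|)\,,
$$
while $|x-b_i|^2$ and $|x-b_i'|^2$ are both $t^2+O(t^3)$. It follows that
\begin{equation}\label{e:A}
\begin{split}
A(b_i)&\ge-2t^2\ip{u}{c_i^*}-Ct^3|u|\,,\\
A(b_j')&\le-2t^2\ip{u}{c_j^*}+Ct^3|u|\,.
\end{split}
\end{equation}
On the other hand, (\ref{e:perp}) shows that
$$
A(b_i)-A(b_j')=2\ip{u}{b_j'-b_i}\le C\eta\,t^2|u|\,.
$$
Comparing these inequalities, we find that
\begin{equation}\label{e:second}
\ip{u}{c_j^*-c_i^*}\le C\eta|u|\qquad\text{for all $i,j$}\,.
\end{equation}
By (\ref{e:span}) we have $|u|\le C\eta|u|$, and so $u=0$.
\end{proof}

The second proposition is a unique continuation property. Its proof rests
on the fact that a functional $\delta_a-\delta_b$ which attains the
diameter in one direction almost attains it in nearby directions.

\begin{proposition}\label{p:continue}
If $f$ is the identity on a non-empty open subset of a component $\Omega$
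of $D$, then it is the identity on $\Omega$.
\end{proposition}

\begin{proof}
Let $W$ be the interior of the set of fixed points in the connected set
$\Omega\cap\R^n$, and suppose that $W$ is not the whole of this set. Then
$W$ contains an open ball $B$ that has a boundary point
$x_0\in(\Omega\cap\R^n)\setminus W$. By continuity, $f(x_0)=x_0$. Let $\nu$
be the outward unit normal to $B$ at $x_0$.

Put $g_{ab}(x)=(\delta_a-\delta_b)(\ell_x)$ and
$\gamma_{ab}=\nabla g_{ab}(x_0)=\iota_{x_0}(b)-\iota_{x_0}(a)$, and let
$$
\|v\|=\max_{a,b\in E}\ip{\gamma_{ab}}{v}\,.
$$
No hypersphere through $x_0$ contains $E$, so $\iota_{x_0}(E)$ lies in no
hyperplane and $\|\cdot\|$ is a norm. Choose $0<m\le M$ with
$m|v|\le\|v\|\le M|v|$, and put $\theta=m/(8M)$. There is a constant $C$
such that, for small $r>0$, all $a,b\in E$ and all $x,y$ within $2r$ of
$x_0$,
\begin{equation}\label{e:taylor}
|g_{ab}(x)-g_{ab}(y)-\ip{\gamma_{ab}}{x-y}|\le Cr|x-y|\,.
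\end{equation}
We also take $r$ so small that $x_0-r(v+\theta\nu)\in B$ for every unit
vector $v$ with $\ip{v}{\nu}\ge0$. This holds as soon as $2r/\theta$ is
less than the radius of $B$.

Since $x_0\notin W$, there is a point $x$ such that $x$ and $x'$ are
distinct and both are within $\theta r$ of $x_0$. The points of $B$ are
fixed, so
\begin{equation}\label{e:equal}
\alpha(x,y)=\alpha(x',y)\qquad(y\in B)\,.
\end{equation}
This is symmetric in $x$ and $x'$, so we may assume that the unit vector
$v=(x'-x)/|x'-x|$ satisfies $\ip{v}{\nu}\ge0$. Let
$$
y=x_0-r(v+\theta\nu)\in B\,,\qquad w=(x-y)/r\,.
$$
Then $|w-v|\le2\theta$. By (\ref{e:rho}) there are $a,b\in E$ with
$\alpha(x,y)=g_{ab}(x)-g_{ab}(y)$. Two applications of (\ref{e:taylor})
give $\ip{\gamma_{ab}}{w}\ge\|w\|-4Cr$. Hence
$$
\ip{\gamma_{ab}}{v}\ge\|v\|-2\|w-v\|-4Cr\ge\frac m2-4Cr\,.
$$
If $r$ is small, a further application of (\ref{e:taylor}) shows that
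$g_{ab}(x')>g_{ab}(x)$. But then
$$
\alpha(x',y)\ge g_{ab}(x')-g_{ab}(y)>\alpha(x,y)\,,
$$
which contradicts (\ref{e:equal}). So $f$ is the identity on
$\Omega\cap\R^n$ and, by continuity, on $\Omega$.
\end{proof}

We can now answer Beardon's question.

\begin{theorem}\label{t:main}
Let $n\ge2$ and let $D$ be an open subset of $\Rb^n$ on which $\alpha_D$ is
a metric. Then every isometry $f\colon D\to D'$ is the restriction of a
M\"obius transformation.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:boundary}, we may assume that $f$ is normalised. If
$\partial D$ lies in no hypersphere, then Propositions~\ref{p:ball} and
\ref{p:continue} show that $f$ is the identity on every component of $D$.
Otherwise $D$ is a ball. Since $\partial D'=\partial D$ and $\alpha_{D'}$
is a metric, $D'$ is also a ball. Thus $f$ is an isometry between two balls
with their hyperbolic metrics, and so it is a M\"obius transformation.
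\end{proof}

This gives a theorem of Banach--Stone type for the Apollonian metric.

\begin{corollary}
Let $D$ and $D'$ be open subsets of $\Rb^n$ on which the Apollonian
distance is a metric. Then $(D,\alpha_D)$ and $(D',\alpha_{D'})$ are
isometric if and only if $D$ and $D'$ are M\"obius equivalent. The isometry
group of $(D,\alpha_D)$ is the group of M\"obius transformations that map
$D$ onto itself.
\end{corollary}

\section{Boundaries that lie in a sphere}

If $\alpha_D$ is not a metric, then any permutation of $D$ that moves each
point through zero distance is an isometry. We now show that, up to
M\"obius transformations, there are no others.

\begin{theorem}\label{t:degenerate}
Let $D$ and $D'$ be open subsets of $\Rb^n$, each with at least three
boundary points, and let $f\colon D\to D'$ be an isometry. Then there is a
M\"obius transformation $g$ such that $g(\partial D)=\partial D'$ and
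$$
\alpha_{\partial D'}\bigl(f(x),g(x)\bigr)=0\qquad\text{for every $x\in D$.}
$$
\end{theorem}

\begin{proof}
By Proposition~\ref{p:boundary} and Theorem~\ref{t:main}, we may assume
that $f$ is normalised and that $E$ lies in a hypersphere. We must show
that $\alpha(f(x),x)=0$. Let $\Sigma$ be the smallest sphere that contains
$E$, and choose coordinates in which $\Sigma=\Rb^k$, where
$1\le k\le n-1$. Define
$$
\pi(\xi,\zeta)=(\xi,|\zeta|)\qquad(\xi\in\R^k,\ \zeta\in\R^{n-k})\,,
\qquad\pi(\infty)=\infty\,.
$$
The map $\pi$ preserves distances to points of $\Sigma$, so $\alpha$ and
the functions $\beta_c$ factor through it. By the minimality of $\Sigma$,
we have $\alpha(x,y)=0$ if and only if $\pi(x)=\pi(y)$.

Let $\Omega$ be the open upper half-space of $\R^{k+1}$ and let
$X=\overline\Omega\setminus E$, where the closure is taken in $\Rb^{k+1}$.
Each of $D$ and $D'$ is a union of components of $\Rb^n\setminus E$, and
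each such component is mapped onto $X$ by $\pi$. So $f$ induces a bijection
$x\mapsto x'$ of $X$ that preserves $\alpha$ and every $\beta_c$, and that
tends to the identity at $E$. It is a homeomorphism, since $\alpha$ is a
continuous metric on $X$ with compact closed balls. We must show that
$x'=x$.

If $E=\Sigma$, then $\beta_c(\xi,h)=(|\xi-c|^2+h^2)/h$ for $c\in\R^k$.
These values determine $(\xi,h)$, and we are done. So suppose that
$E\ne\Sigma$, and arrange that $\infty\in\Sigma\setminus E$.

We work in $\R^{k+1}$. Lemmas~\ref{l:locate} and \ref{l:derivative} and
Proposition~\ref{p:normal} hold, with the same proofs, when $D$ is replaced
by $X$ and $\partial\Omega$ by $E$. We follow the proof of
Proposition~\ref{p:ball}, taking $a=a_0=0$ and $r=1$, and taking for $\nu$
the last coordinate vector. Write $u=(u_1,u_2)\in\R^k\times\R$. This time
we choose $c_0,\dots,c_k\in E\setminus\{0\}$ so that the points $c_i^*$ are
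affinely independent in $\R^k$. Then (\ref{e:span}) holds only for
$w\in\R^k$, so it controls only $u_1$. It is used twice, and each time we
need a separate estimate for $u_2$.

In Step 2, the inequality (\ref{e:first}) gives
$|u_1|\le C(t^2+\eta|u|)$. We have
$$
m_i(x)=-\log|x-b_i|+O(|b_i|)\,,\qquad
m_i(x')=-\log|x'-b_i'|+O(|b_i'|)\,.
$$
So (\ref{e:poles}) and (\ref{e:m}) show that
$|x'-b_i'|=t+O(t^2+\eta|u|)$. The component of $x'-b_i'$ in $\R^k$ is
$O(t^2+\eta|u|)$, and its last coordinate is non-negative. Hence the last
coordinate of $x'$ is $t+O(t^2+\eta|u|)$, and so
$|u_2|\le C(t^2+\eta|u|)$. As before, $|u|\le Ct^2$.

In Step 3, the inequality (\ref{e:second}) gives $|u_1|\le C\eta|u|$. Both
$A(b_i)$ and $A(b_i')$ are equal to $|x'|^2-|x|^2+O(t^2|u|)$. So
(\ref{e:A}) shows that $|x'|^2-|x|^2=O(t^2|u|)$. But
$$
|x'|^2-|x|^2=\ip{u}{x+x'}=2tu_2+O(t^2|u|)\,,
$$
and therefore $|u_2|\le Ct|u|$. It follows that $u=0$. Thus $x'=x$ on an
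open ball in $\Omega$.

The only hypersphere in $\Rb^{k+1}$ that contains $E$ is $\Sigma$, and it
does not meet $\Omega$. So the function $\|\cdot\|$ in the proof of
Proposition~\ref{p:continue} is a norm at every $x_0\in\Omega$, and that
proof applies without change. Hence $x'=x$ on $\Omega$ and, by continuity,
on $X$.
\end{proof}

In codimension one, the ambiguity disappears for injective continuous maps.

\begin{corollary}\label{c:codim}
Suppose that $\partial D$ lies in no sphere of dimension $n-2$. Then every
injective continuous isometry $f\colon D\to D'$ is the restriction of a
M\"obius transformation.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, we need only consider the case where $\partial D$
lies in a hypersphere $\Sigma$, which is then the smallest sphere
containing it. Let $\sigma$ be the reflection in $\Sigma$. By
Theorem~\ref{t:degenerate}, we may assume that $f(x)\in\{x,\sigma(x)\}$ for
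every $x\in D$. By continuity, $f$ agrees either with the identity or with
$\sigma$ on each complementary ball of $\Sigma$ that lies in $D$. If both
balls lie in $D$, then injectivity forces the same choice on both.
\end{proof}

When $n=2$, the hypothesis of Corollary~\ref{c:codim} says only that
$\partial D$ has at least three points, and we recover the planar case
treated in \cite{HI1}. Our last example shows that the hypothesis cannot be
weakened.

\begin{example}
Suppose that $\partial D\subset\Rb^{n-2}$, and write $\R^n$ as
$\R^{n-2}\times\mathbb{C}$. Let $\psi$ be a non-zero smooth function on
$\R^{n-2}\times(0,\infty)$ with compact support and with values in $[0,1]$.
Define
$$
f(\xi,\zeta)=\bigl(\xi,\,e^{i\psi(\xi,|\zeta|)}\zeta\bigr)\,,
$$
and let $f$ fix the points of $\Rb^{n-2}$. Then $f$ is a diffeomorphism of
$D$ that preserves the distance to every point of $\partial D$, so it is an
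isometry. It is the identity on a non-empty open set but not everywhere,
and so it is not a M\"obius transformation.
\end{example}

\end{document}
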